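# A short proof of the Gordon–Perry theorem on isophasal metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Perry constructed non-isometric, compactly supported perturbations of the Euclidean metric with the same scattering phase: continuous families on $\mathbf R^n$ for $n\ge 8$, and pairs on $\mathbf R^6$. We give a short, self-contained proof, using one explicit formula in all dimensions. The metrics are indexed by the orthogonal complex structures on $\mathbf R^{2k}$, where $k=\lfloor n/2\rfloor-2$. They are written in global normal coordinates, and they are distinguished by the trace of the metric matrix.

## 1. Introduction

Two metrics on $\mathbf R^n$ that are Euclidean outside a compact set are *isophasal* if they have the same scattering phase. The definition is recalled in §3.

**Theorem A** (Gordon–Perry [3, Theorem 1.1]). *For every $n\ge 8$ there are continuous families of isophasal, non-isometric Riemannian metrics on $\mathbf R^n$ which are Euclidean outside a compact set of arbitrarily small volume. There are also pairs of such metrics on $\mathbf R^6$.*

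### The known proof

The proof in [3] adapts to scattering the torus action method of Gordon [2] and Schueth [8]. It uses three different constructions.

- For $n\ge 9$ it uses Gordon's metrics [2], cut off as in [8]. These rest on the isospectral families of linear maps $\mathbf R^2\to\mathfrak{so}(n-4)$ found by Gordon and Wilson [4].
- For $n=8$ it uses Schueth's families of maps $\mathbf R^2\to\mathfrak{su}(3)$.
- For $n=6$ it uses Schueth's construction from the Hopf map and symmetric $3\times3$ matrices.

In each case, non-isometry is proved by analysing the isometries that preserve the torus orbits, imposing a genericity condition that makes the torus maximal in the isometry group, and invoking conjugacy of maximal tori. For $n=6$ and $n=8$, the paper [3] refers to [8] for both the construction and the non-isometry proof. Perry and Schueth [7] later obtained negatively curved analogues in dimensions $n\ge9$. I know of no simpler proof of Theorem A in the literature.

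### What is new

Let
$$\mathcal J_k=\{J\in O(2k): J^2=-I\}\cong O(2k)/U(k)$$
be the set of orthogonal complex structures on $\mathbf R^{2k}$. It is a compact manifold of dimension $k(k-1)$.

**Theorem B.** *Let $n\ge 6$, $k=\lfloor n/2\rfloor-2$ and $0<\varepsilon\le \frac12$. Formula (1) below defines smooth metrics $g_J$ on $\mathbf R^n$, depending smoothly on $J\in\mathcal J_k$ and Euclidean outside the ball of radius $\varepsilon$. Their Riemannian measure is Lebesgue measure. For all $J,J'\in\mathcal J_k$:*

*(a) $g_J$ and $g_{J'}$ are isophasal;*

*(b) $g_J$ and $g_{J'}$ are isometric only if $J=J'$.*

**Theorem B implies Theorem A.** If $n=6$ or $7$, then $k=1$, and $\mathcal J_1$ consists of the two rotations by $\pm\pi/2$. This gives a pair. If $n\ge 8$, then $k\ge2$, so $\mathcal J_k$ has positive dimension and we get a continuous family. Explicitly, let $J$ be left multiplication by a variable unit imaginary quaternion on $\mathbf R^4=\mathbf H$, and a fixed complex structure on $\mathbf R^{2k-4}$. The ball has arbitrarily small volume as $\varepsilon\to0$. ∎

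Theorem B also recovers the count of parameters in [3, Remark 1.2]. For $n\ge8$, the lower bound given there equals $k(k-1)$ when $n$ is odd and $\max\{1,k(k-3)\}$ when $n$ is even. We obtain $k(k-1)$ in both cases.

The mechanism behind (a) is not new. Comparing Laplacians one torus weight at a time is Gordon's method. Our metrics are shears of the type introduced by Schueth [8, 1.5–1.6], who also introduced the cutoff. The passage from Laplacians to scattering matrices is the idea of [3]. We prove what we need by direct calculation, without quotient manifolds or Riemannian submersions.

The simplification comes from two ingredients.

1. **The choice of metrics.** The only algebra needed for (a) is that $\mu_1I+\mu_2J$ is $|\mu|$ times an orthogonal matrix. This replaces all three constructions above and the Gordon–Wilson theorem. A similar identity underlies the isospectral pairs of Heisenberg type in [1, 9].
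2. **The proof of non-isometry.** The Cartesian coordinates are normal coordinates for $g_J$, and every isometry fixes the origin. So every isometry is linear, and $J$ can be read off from the trace of the metric matrix. No genericity condition or Lie theory is needed.

We assume only textbook Riemannian geometry and the standard facts needed to define the scattering phase.

## 2. The metrics

Write points of $\mathbf R^n$ as
$$p=(z_1,z_2,x,y)\in\mathbf R^2\times\mathbf R^2\times\mathbf R^{2k}\times\mathbf R^{n-4-2k},\qquad r=|p|.$$
The coordinate $y$ is absent when $n$ is even. Dot products, norms, $\nabla$ and $\operatorname{div}$ are Euclidean. Let $B=\{r<\varepsilon\}$, and put
$$\chi=e^{-1/(\varepsilon^2-r^2)}\ \text{ on } B,\qquad \chi=0\ \text{ off } B.$$
This function is smooth on $\mathbf R^n$, and it is positive and real analytic on $B$.

Let $c(r)=(1,r^2,r^4,\dots,r^{4k-2})\in\mathbf R^{2k}$. For $J\in\mathcal J_k$ define two polynomials on $\mathbf R^n$:
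$$f_1=1+c(r)\cdot x,\qquad f_2=2+c(r)\cdot Jx .$$
Both are positive on $B$, where $|c(r)|<2$ and $|x|<\frac12$. Writing $z^\perp$ for the rotation of $z\in\mathbf R^2$ by $\pi/2$, define vector fields
$$V=(f_1z_1^\perp,\ f_2z_2^\perp,\ 0,\ 0),\qquad W=\chi\,(|z_2|^2z_1,\ -|z_1|^2z_2,\ 0,\ 0).$$
The metric is
$$\boxed{\,g_J(X,X)=|X+(W\cdot X)\,V|^2.\,}\tag{1}$$
Its matrix is $G=(I+WV^t)(I+VW^t)$.

At each point, **the three vectors $p$, $V$, $W$ are pairwise orthogonal.** Hence $I+VW^t$ is unipotent, with inverse $I-VW^t$. So $G$ is positive definite, and
$$\det G=1,\qquad G^{-1}=(I-VW^t)(I-WV^t),\tag{2}$$
$$Gp=p,\qquad \operatorname{tr}G=n+|V|^2|W|^2 .\tag{3}$$
Thus $g_J$ is a smooth metric whose Riemannian measure is Lebesgue measure. It depends smoothly on $J$, and $G=I$ outside $B$ and at the origin. We also record that
$$|V|^2=f_1^2|z_1|^2+f_2^2|z_2|^2,\qquad |W|^2=\chi^2|z_1|^2|z_2|^2\bigl(|z_1|^2+|z_2|^2\bigr).\tag{4}$$

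From now on we fix $J,J'\in\mathcal J_k$. A prime marks an object built from $J'$ in place of $J$. Note that $W'=W$.

## 3. The metrics are isophasal

### The scattering phase

We recall the standard definition [5, 6], which is the one used in [3]. Let $g$ be Euclidean outside a compact set, let $\Delta_g\ge0$ be its Laplacian, and let $\lambda>0$. For each $h\in C^\infty(S^{n-1})$ there is a unique solution of $\Delta_gu=\lambda^2u$ of the form
$$u(r\omega)=r^{(1-n)/2}\bigl(e^{-i\lambda r}h(\omega)+e^{i\lambda r}h_+(\omega)\bigr)+O(r^{-(n+1)/2}),\qquad r\to\infty,$$
with $h_+\in C^\infty(S^{n-1})$. We call $h$ and $h_+$ its incoming and outgoing data.

The *scattering matrix* $S_g(\lambda):h\mapsto h_+$ extends to a unitary operator on $L^2(S^{n-1})$. The Euclidean scattering matrix $S_0$ is a constant multiple of pullback by the antipodal map. The operator $S_g(\lambda)S_0^{-1}-I$ is of trace class, and the *scattering phase* is
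$$\sigma_g(\lambda)=\frac1{2\pi i}\log\det\bigl(S_g(\lambda)S_0^{-1}\bigr),$$
with the same convention for the branch of the logarithm for all metrics.

### Proof of Theorem B(a)

For $\theta\in\mathbf R^2$, let $\rho_\theta\in O(n)$ rotate $z_1$ by $\theta_1$ and $z_2$ by $\theta_2$. These maps preserve $f_1,f_2,V,W$, so they are isometries of $g_J$. A function $u$ on $\mathbf R^n$ or $S^{n-1}$ has *weight* $\mu\in\mathbf Z^2$ if $u\circ\rho_\theta=e^{i\mu\cdot\theta}u$ for all $\theta$. Write $\Delta$ and $S$ for the Laplacian and scattering matrix of $g_J$. We extend the dot product bilinearly to complex vectors.

**Step 1: the Laplacian on one weight.** Let $u$ be smooth of weight $\mu$. Then $V\cdot\nabla u=i\phi u$, where
$$\phi=\mu_1f_1+\mu_2f_2=\mu_1+2\mu_2+c(r)\cdot(\mu_1I+\mu_2J)x.\tag{5}$$
Put $Y=(I-WV^t)\nabla u=(\nabla-i\phi W)u$. The function $W\cdot Y$ also has weight $\mu$. Moreover $\operatorname{div}V=0$, since $f_1,f_2$ are invariant under $\rho_\theta$. By (2),
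$$-\Delta u=\operatorname{div}\bigl(Y-(W\cdot Y)V\bigr)=\operatorname{div}Y-i\phi\,W\cdot Y .$$
That is,
$$\Delta u=-(\nabla-i\phi W)\cdot(\nabla-i\phi W)\,u.\tag{6}$$

**Step 2: an orthogonal map for each weight.** Since $J^t=-J$ and $J^2=-I$,
$$(\mu_1I+\mu_2J)^t(\mu_1I+\mu_2J)=|\mu|^2I,$$
and the same holds for $J'$. Hence for $\mu\ne0$ the matrix
$$R_\mu=(\mu_1I+\mu_2J)^{-1}(\mu_1I+\mu_2J')$$
is orthogonal. Put $R_0=I$, and define $F_\mu\in O(n)$ by
$$F_\mu(z_1,z_2,x,y)=(z_1,z_2,R_\mu x,y).$$
This map commutes with every $\rho_\theta$, so it preserves weights. It preserves the vector field $W$, and $\phi\circ F_\mu=\phi'$ by (5). Therefore (6) gives
$$\Delta'(u\circ F_\mu)=(\Delta u)\circ F_\mu\qquad\text{for all smooth $u$ of weight }\mu.\tag{7}$$

**Step 3: the scattering matrices.** Let $h\in C^\infty(S^{n-1})$ have weight $\mu$, and let $u$ solve $\Delta u=\lambda^2u$ with incoming data $h$. Then $u\circ\rho_\theta$ and $e^{i\mu\cdot\theta}u$ are solutions with the same incoming data, so they are equal. Thus $u$ and $S(\lambda)h$ have weight $\mu$.

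By (7), $v=u\circ F_\mu$ solves $\Delta'v=\lambda^2v$. Since $F_\mu$ is orthogonal, the incoming and outgoing data of $v$ are those of $u$ composed with $F_\mu$. So
$$S'(\lambda)(h\circ F_\mu)=(S(\lambda)h)\circ F_\mu.\tag{8}$$

By Fourier series in $\theta$, the space $L^2(S^{n-1})$ is the orthogonal sum of its weight spaces, and finite sums of smooth functions of pure weight are dense in it. Define a unitary operator $U$ by $Uh=h\circ F_\mu$ on the space of weight $\mu$. Then (8) gives $S'(\lambda)=US(\lambda)U^{-1}$.

The antipodal map commutes with all $\rho_\theta$ and $F_\mu$, so $U$ commutes with $S_0$. Hence
$$S'(\lambda)S_0^{-1}=U\bigl(S(\lambda)S_0^{-1}\bigr)U^{-1}.$$
Conjugate operators have the same determinant, so the scattering phases agree. ∎

## 4. The metrics are not isometric

**Lemma.** *Every isometry $A:(\mathbf R^n,g_{J'})\to(\mathbf R^n,g_J)$ is an orthogonal linear map.*

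*Proof.* Since $Gp=p$, the $g_J$-gradient of $r$ away from the origin is $p/r$, which has $g_J$-length one. So the length of any curve is at least the change of $r$ along it, with equality for radial segments. It follows that the rays $t\mapsto tp$, $t\ge0$, are geodesics, and that
$$\exp_0=\mathrm{id},\qquad \operatorname{dist}_{g_J}(p,\partial B)=\varepsilon-|p|\quad\text{for }p\in B.\tag{9}$$

We claim that the support of the curvature tensor of $g_J$ is exactly $\overline B$. It is contained in $\overline B$, since $g_J$ is Euclidean outside. Suppose the curvature vanished on a nonempty open subset of $B$. Since $g_J$ is real analytic on $B$, it would then be flat on all of $B$. A flat metric is Euclidean in normal coordinates, so (9) would give $G=I$ near $0$. But by (3) and (4), $\operatorname{tr}G>n$ at every point of $B$ where $z_1$ and $z_2$ are both nonzero. This proves the claim.

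The same statements hold for $g_{J'}$. Hence $A$ maps $\overline B$ onto itself. By (9), the origin is the only point of $\overline B$ at distance $\varepsilon$ from $\partial B$, so $A(0)=0$. Isometries commute with exponential maps, so (9) gives $A=dA_0$. This linear map is orthogonal because $G(0)=G'(0)=I$. ∎

### Proof of Theorem B(b)

Let $A:(\mathbf R^n,g_{J'})\to(\mathbf R^n,g_J)$ be an isometry. By the Lemma, $A\in O(n)$, so $G'(p)=A^{-1}G(Ap)A$. Taking traces and using (3), we get
$$|V'(p)|\,|W(p)|=|V(Ap)|\,|W(Ap)|.\tag{10}$$

Let $E_j=\{z_j=0\}$. By (4), the zero set in $B$ of each of $|V||W|$ and $|V'||W|$ is $B\cap(E_1\cup E_2)$. So the linear map $A$ preserves $E_1\cup E_2$, and therefore $AE_j=E_{\tau(j)}$ for a permutation $\tau$ of $\{1,2\}$. Since $|z_j|$ is the Euclidean distance to $E_j$,
$$|z_{\tau(j)}(Ap)|=|z_j(p)|.$$
By (4), this implies $|W(Ap)|=|W(p)|$. This factor is nonzero on a dense subset of $B$, so we may cancel it in (10) and obtain $|V'(p)|=|V(Ap)|$ on $B$.

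Now take $p\in B$ with $z_j\ne0$ and $z_{3-j}=0$. By (4) and the positivity of the functions $f_1,f_2,f_1',f_2'$ on $B$, the last identity becomes
$$f_j'(p)=f_{\tau(j)}(Ap).\tag{11}$$
Letting $p\to0$ gives $j=\tau(j)$.

The map $A$ preserves $E_1\cap E_2$ and its orthogonal complement. So the $x$-component of $A(z_1,z_2,x,0)$ is $Cx$, for a fixed matrix $C$. Fix $x$ with $|x|<\varepsilon$, put $y=0$, and let $|z_j|$ vary in (11). The cases $j=1$ and $j=2$ give
$$c(r)\cdot x=c(r)\cdot Cx,\qquad c(r)\cdot J'x=c(r)\cdot JCx\qquad\text{for all } r\in(|x|,\varepsilon).$$
These are identities between polynomials in $r$, and the components of $c(r)$ are distinct powers of $r$. Comparing coefficients gives $Cx=x$ and $J'x=JCx=Jx$. This holds whenever $|x|<\varepsilon$, so $J'=J$. ∎

This completes the proof of Theorem B, and hence of Theorem A.

## 5. Two remarks

Neither remark is needed for the theorems.

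**Resonances.** Define $U$ on $L^2(\mathbf R^n)$ by the same formula as in §3. It commutes with radial cutoffs and with the Euclidean Laplacian, so it preserves $H^2(\mathbf R^n)$. By (7) and density, $\Delta'U=U\Delta$ on $H^2(\mathbf R^n)$. Thus $U$ conjugates the radially cut-off resolvents of the two metrics, and hence their meromorphic continuations. All the metrics $g_J$ therefore have the same resonances, with multiplicities.

**Small perturbations.** The proof is unchanged if $\chi$ is replaced by $\delta\chi$ with $\delta>0$. So the whole family can be taken arbitrarily close to the Euclidean metric in the $C^\infty$ topology. By the proof of the Lemma, none of its members is flat.
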